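\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\KK}{\mathfrak{A}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\oS}{\mathtt{S}}
\newcommand{\oB}{\mathtt{B}}
\newcommand{\oC}{\mathtt{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\laxde}{\mathrm{lax}\textrm{-}\mathcal{D}\mathrm{esc}}

\title{Descent data, presentations of weights\\ and the creation of Kan extensions}
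\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A morphism that forgets descent data is known to create the Kan extensions
preserved by two specific morphisms. We determine all the valid statements of
this form, for every weighted bilimit. Fix a family of projections and a list of
hypotheses, each asking a morphism either to preserve a right Kan extension or to
keep it monic. We prove that these hypotheses imply creation if and only if the
weight has a presentation whose generators end where preservation is assumed and
whose relations end where monicity is assumed. We then prove the corresponding
characterization for $(\infty,2)$-categories, where a cell of dimension $m$
requires only an $(m-3)$-truncated comparison. In particular, the morphism that
forgets homotopy coherent lax descent data creates a right Kan extension as soon
as the comparison in cosimplicial degree $n$ is $(n-3)$-truncated for all
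$n\geq 1$. This bound is optimal in every degree.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A lax descent datum is a small algebraic structure. For a truncated
pseudocosimplicial category $\A$, it consists of an object $w$ in degree zero,
one operation
\[ \varphi:\A(d^1)(w)\to\A(d^0)(w), \]
an identity equation, and an associativity equation between two morphisms with
codomain $\A(D^0)\A(d^0)(w)$. Suppose that the diagram underlying a diagram of
descent data has a limit. To put a descent datum on this limit, one has to
\emph{construct} a morphism into its image by $\A(d^0)$, and to \emph{compare}
two morphisms into its image by $\A(D^0)\A(d^0)$. Both tasks can be carried out
if the two images are again limits.

The main theorem of Lucatelli Nunes \cite[Theorem~2.4]{LN} establishes this in any
$2$-category: the forgetful morphism of a lax descent object creates each right
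Kan extension that $\A(d^0)$ and $\A(D^0)\A(d^0)$ preserve. It follows that
effective descent implies monadicity whenever there is a left adjoint; see
\cite{LN26} for the place of this fact in the B\'enabou--Roubaud theorem.

The strongest two-dimensional result of this type that we know is due to Forsman
\cite[Section~4]{Fo}. For an inserter followed by an equifier, he shows that
preservation is needed only for the operation, and that for the equation it is
enough to preserve monicity. In higher category theory, Riehl and Verity \cite{RV}
lift limits to projective cofibrant weighted limits of quasi-categories and
limit-preserving functors, and to quasi-categories of algebras. Ko \cite{Ko}
treats higher inserters in which only one of the morphisms preserves the
structure.

These are sufficient conditions, read off from a chosen construction of the limit.
A given limit has many constructions, which lead to different hypotheses, and it is
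not evident that every creation theorem comes from one of them. The closest
converse is that of Lack and Shulman \cite{LS}, who characterize the weights whose
limits lift to algebras and lax morphisms for \emph{all} $2$-monads. That is a
different question from the creation of one given Kan extension, in a diagram
whose other objects need not have any.

The main result of this paper is a necessary and sufficient condition. Let $W$ be
any weight. A family of projections of $W$-weighted bilimits is described by a
morphism $q:V\to W$, with $V$ a coproduct of representables. Each element $t$ of
$V$ names a morphism to which the underlying Kan extension can be submitted.
Assume that the extension is preserved for $t$ in a set $T$, and that it remains
monic for $t$ in a set $M$. Theorem~\ref{main} says that \emph{these hypotheses
imply creation, for all diagrams in all $2$-categories, if and only if $W$ is
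obtained from $V$, up to equivalence, by adjoining arrows with codomain in $T$ and
relations with codomain in $M$}. One explicit presentation settles the matter, and
when it fails there is a counterexample among ordinary limits in $\Cat$. The ``if''
part is, in substance, Forsman's theorem. The ``only if'' part is our contribution.

Theorem~\ref{highermain} is the corresponding characterization for
$(\infty,2)$-categories. There, preservation and monicity are the cases $k=-2$ and
$k=-1$ of the hypothesis that a comparison is $k$-truncated, and, to our knowledge,
both implications are new. For a cosimplicial object $\A$, it gives the following
(Corollary~\ref{higherdescent}): \emph{the morphism that forgets lax descent data
creates a right Kan extension provided that, for each $n\geq1$, its image by the
last vertex morphism $\A[0]\to\A[n]$ is $(n-3)$-truncated}. Thus preservation is
required in degree $1$ only. Moreover, every list of truncation hypotheses that
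guarantees creation implies this one.

Section~\ref{secweights} fixes the terminology on weights and introduces their
presentations. Section~\ref{secmain} contains the main theorem, from which we
deduce that a morphism of weights gives creation of absolute Kan extensions
exactly when it is essentially surjective. In Section~\ref{secdescent}, we list
all the sufficient sets of hypotheses for lax descent objects and for descent
objects, and we show that no algorithm does the same for all finite weights.
Section~\ref{sechigher} proves the higher theorem, and
Section~\ref{sechigherdescent} applies it to descent data.

\section{Weights and their presentations}\label{secweights}

Let $\DD$ be a small $2$-category. A \emph{weight} is a $2$-functor
$W:\DD\to\Cat$ with small values, and an \emph{element} of $W$ is a pair $(d,w)$
with $w$ an object of $W(d)$. We usually omit $d$. We write $h_d=\DD(d,-)$ and
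$[n]=\{0<\dots<n\}$. The universe is enlarged whenever necessary.

For a pseudofunctor $X:\DD\to\Cat$, let $\{W,X\}$ be the category of pseudonatural
transformations $W\to X$ and modifications. If $X$ is a $2$-functor, let $[W,X]$ be
its full subcategory of $2$-natural transformations. The \emph{bilimit}
$\{W,\A\}$ of a pseudofunctor $\A:\DD\to\KK$ into a $2$-category is defined by
equivalences
\[ \KK(\oS,\{W,\A\})\simeq\{W,\KK(\oS,\A-)\}, \]
pseudonatural in $\oS$.

\emph{Throughout, $q:V\to W$ is a $2$-natural transformation between weights.} When
the two bilimits exist, restriction along $q$ and evaluation at an element $(d,t)$
of $V$ induce
\[ U:\{W,\A\}\to\{V,\A\},\qquad p_t:\{V,\A\}\to\A(d). \]
We call $U$ the \emph{forgetful morphism}.

We say that $V$ is \emph{free} if $V=\coprod_i h_{d_i}$, and we then call the
identities of the $d_i$ its \emph{basic elements}. In this case
$\{V,\A\}\simeq\prod_i\A(d_i)$, and $U$ is a family of projections of $\{W,\A\}$.
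An element $t$ of $V$ is an index $i$ with a morphism $f:d_i\to d$, and $p_t$ is
the $i$-th product projection followed by $\A(f)$.

The following well known fact allows us to compute with strict transformations.

\begin{lem}\label{strict}
For a pseudofunctor $X:\DD\to\Cat$, consider the $2$-functor
$X^\sharp(d)=\{h_d,X\}$. Evaluation at identities is a pseudonatural equivalence
$\mathrm{ev}:X^\sharp\to X$, and composition with it is an isomorphism
$[W,X^\sharp]\cong\{W,X\}$ for every weight $W$. Each pseudonatural $\Phi:X\to Y$
induces a $2$-natural $\Phi^\sharp$ with
$\mathrm{ev}\,\Phi^\sharp=\Phi\,\mathrm{ev}$.
\end{lem}
\begin{proof}
The first claim is the bicategorical Yoneda lemma \cite{St80}. For an element $w$ of
a $2$-functor, let $\hat w$ be the corresponding $2$-natural transformation out of a
representable. Given $\sigma\in\{W,X\}$, put $\sigma^\sharp(w)=\sigma\hat w$. This
is $2$-natural, and $\mathrm{ev}\,\sigma^\sharp=\sigma$. For
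$\tau\in[W,X^\sharp]$, we have
$(\mathrm{ev}\,\tau)^\sharp(w)=\mathrm{ev}\,\widehat{\tau(w)}=\tau(w)$. The same
formulas apply to modifications. Finally, $\Phi^\sharp$ is composition with $\Phi$.
\end{proof}

Let $G$ be a set of symbols $g:x\to t$, each with $x$ and $t$ objects of some
$V(c)$. We denote by $V[G]$ the weight obtained by freely adjoining them as arrows.
It is a pushout of a coproduct of inclusions $h_c\times\{0,1\}\to h_c\times[1]$.
If $E$ is a set of parallel pairs of arrows in the categories $V[G](c)$, a second
pushout gives the weight $P=V[G]/E$ in which each pair is identified.

These colimits are computed pointwise. Hence the canonical $v:V\to P$ is the
identity on objects, $V[G]\to P$ is pointwise full, and every arrow of $P(d)$ is a
composite of arrows coming from $V(d)$ and arrows $P(f)(g)$, with $g\in G$ and
$f:c\to d$. For a $2$-functor $X$, an object of $[P,X]$ is an object $r$ of $[V,X]$
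together with arrows $r(g):r(x)\to r(t)$ satisfying the relations $E$. A morphism of
$[P,X]$ is a morphism of $[V,X]$ that commutes with these arrows.

\begin{defi}[Presentation]\label{presentation}
A \emph{marking} of $V$ is a pair $T\subseteq M$ of sets of elements of $V$. A
\emph{$(T,M)$-presentation} of $q$ is a $2$-natural factorization
\[ V\xrightarrow{\ v\ }V[G]/E\xrightarrow{\ \pi\ }W \]
of $q$ such that each generator in $G$ has codomain in $T$, each pair in $E$ has
codomain in $M$, and $\pi$ is a pointwise equivalence.
\end{defi}

\begin{defi}[Canonical factorization]\label{canonical}
Given a marking, let $G$ have one generator $g_\theta:x\to t$ for each $(c,t)\in T$,
each object $x$ of $V(c)$ and each arrow $\theta:qx\to qt$ of $W(c)$. The rule
$g_\theta\mapsto\theta$ extends $q$ to $V[G]$. Let $E$ consist of all the parallel
pairs that have codomain in $M$ and are identified in $W$. The resulting
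factorization $q=\pi v$ through $V[G]/E$ is the \emph{canonical factorization}.
\end{defi}

Consider any $2$-natural factorization $V\to Z\xrightarrow{\rho}W$ of $q$, and denote
the elements of $V$ and their images in $Z$ by the same letters. We say that $\rho$
is \emph{adapted} to the marking if, for all objects $x$ of $Z(d)$, the map
\begin{equation}\label{adapted}
Z(d)(x,t)\to W(d)(\rho x,qt)
\end{equation}
is bijective when $(d,t)\in T$ and injective when $(d,t)\in M$.

\begin{lem}\label{adaptedlemma}
\begin{enumerate}[(1)]
\item The morphism $\pi$ of the canonical factorization is adapted.
\item If $q$ is bijective on objects and has a $(T,M)$-presentation, then every
adapted $\rho:Z\to W$ has a $2$-natural section under $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The generators $g_\theta$ give surjectivity for $t\in T$. Two arrows into $t\in M$
with the same image in $W$ lift to a pair of $E$, and so they are equal.

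(2) The presentation is an equivalence that is bijective on objects, so
$W\cong V[G]/E$. Each generator lifts along $\rho$ because its codomain lies in $T$.
The lifts satisfy each relation because its codomain lies in $M$.
\end{proof}

\section{Forgetful morphisms and the creation property}\label{secmain}

Let $\Phi:X\to Y$ be a functor. A pair $(r,\nu:\Phi r\to y)$ induces maps
\begin{equation}\label{comparison}
X(x,r)\to Y(\Phi x,y),\qquad\beta\mapsto\nu\cdot\Phi\beta .
\end{equation}
The pair is \emph{universal} if all these maps are bijective, and \emph{monic} if
they are all injective.

For morphisms $H:\oS\to\oB$ and $J:\oS\to\oC$ of $\KK$, we apply this to
$\Phi=\KK(H,\oC)$. A universal pair $(R,\nu:RH\Rightarrow J)$ is a \emph{right Kan
extension} $\Ran_HJ$. If $\Ran_HJ$ exists, a pair is monic exactly when the induced
$R\Rightarrow\Ran_HJ$ is a monomorphism. For $\KK=\Cat$ and $\oB$ terminal, the
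universal pairs are the limit cones, and the monic pairs are the jointly monic
cones.

A morphism $F$ with domain $\oC$ sends $(R,\nu)$ to $(FR,F\nu)$. As in \cite{LN},
when $\Ran_H(FJ)$ exists, we say that $F$ \emph{creates} it if $\Ran_HJ$ exists and is
preserved by $F$, and if every pair $(R,RH\Rightarrow J)$ that $F$ sends to a
universal pair is itself universal.

\begin{defi}[Creation property]\label{creation}
The triple $(q,T,M)$ has the \emph{creation property} if the following holds for
every $2$-category $\KK$, every pseudofunctor $\A:\DD\to\KK$ for which $\{V,\A\}$ and
$\{W,\A\}$ exist, and all $J:\oS\to\{W,\A\}$ and $H:\oS\to\oB$.
\begin{quote}
If $\Ran_H(UJ)$ exists, is preserved by $p_t$ for all $t\in T$, and is sent to a
monic pair by $p_t$ for all $t\in M$, then $U$ creates it.
\end{quote}
\end{defi}

We begin with a necessary condition that does not depend on the marking. Let $\II$
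be the category with one object $b$ and one nonidentity morphism, which is
idempotent. Let $\II^+$ be obtained from $\II$ by adding an object $a$ that splits
the idempotent. A diagram of shape $\II$ has a limit if and only if it extends to
$\II^+$. The limit is then the value at $a$, and it is absolute.

\begin{lem}\label{eso}
If $q$ is not pointwise essentially surjective, there are a $2$-functor
$\A:\DD\to\Cat$ and a diagram $J:\II\to\{W,\A\}$ such that $UJ$ has an absolute limit
and $J$ has no limit.
\end{lem}
\begin{proof}
Let $\A(d)$ be the full subcategory of $W(d)\times\II^+$ on all the objects $(w,b)$
and on the objects $(w,a)$ with $w$ in the essential image of $q_d$. These categories
form a sub-$2$-functor of $W\times\II^+$. They are closed under isomorphisms, since
$a\not\cong b$. The inclusion $W\times\II\to\A$ defines $J$, and
$q\times\II^+:V\times\II^+\to\A$ extends $UJ$ to $\II^+$.

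Suppose that $J$ has a limit, which is necessarily absolute. Its value at an element
$(d,w)$ is then an object of $\A(d)$ that is a limit of $(w,-):\II\to W(d)\times\II^+$.
This object is isomorphic to $(w,a)$. Hence every $w$ lies in the essential image
of $q$.
\end{proof}

\begin{theo}[Main Theorem]\label{main}
Let $(T,M)$ be a marking of $V$, and consider the following conditions.
\begin{enumerate}[(a)]
\item The morphism $\pi$ of the canonical factorization is a pointwise equivalence.
\item The morphism $q$ has a $(T,M)$-presentation.
\item The triple $(q,T,M)$ has the creation property.
\item The statement in Definition~\ref{creation} holds for $2$-functors
$\A:\DD\to\Cat$, in the case of pullbacks and in the case of limits of shape $\II$.
\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). If $V$ is free and its basic
elements lie in $T$, the four conditions are equivalent.
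\end{theo}
\begin{proof}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are immediate.

\medskip\noindent\emph{(b)$\Rightarrow$(c).} We adapt the arguments of \cite{LN} and
\cite{Fo}. Put $X=\KK(\oB,\A-)$, $Y=\KK(\oS,\A-)$ and $\Phi=\KK(H,\A-)$. The defining
equivalences of the bilimits turn composition with $U$, $p_t$ and $H$ into restriction
along $q$, evaluation at $t$ and composition with $\Phi$. Universality and monicity
are invariant under such equivalences. Restriction along a pointwise equivalence of
weights is an equivalence on the categories $\{-,X\}$ and $\{-,Y\}$, so we may assume
that $W=V[G]/E$ and $q=v$. By Lemma~\ref{strict}, we may then assume that $X$, $Y$ and
$\Phi$ are strict, and work with $[-,-]$ in place of $\{-,-\}$.

We are thus given $y\in[W,Y]$ and a universal pair $(r,\nu:\Phi r\to yv)$, with
$r\in[V,X]$. The component $(r(t),\nu_t)$ is universal for $t\in T$ and monic for
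$t\in M$.
\begin{itemize}[label=--]
\item Each generator $g:x\to t$ has $t\in T$. So there is a unique
$\bar r(g):r(x)\to r(t)$ with
\begin{equation}\label{natural}
\nu_t\cdot\Phi\bar r(g)=y(g)\cdot\nu_x .
\end{equation}
These arrows define $\bar r\in[V[G],X]$, and Eq.~\eqref{natural} makes $\nu$ a
morphism of $[V[G],Y]$. For a pair $e,e':x\to m$ of $E$, we get
\[ \nu_m\cdot\Phi\bar r(e)=y(e)\cdot\nu_x=y(e')\cdot\nu_x=\nu_m\cdot\Phi\bar r(e'). \]
Since $m\in M$, we have $\bar r(e)=\bar r(e')$. Therefore $\bar r\in[W,X]$, and $\nu$
is a morphism $\Phi\bar r\to y$.

\item Let $z\in[W,X]$ and $\omega:\Phi z\to y$. There is a unique $\beta:zv\to r$ with
$\nu\cdot\Phi\beta=\omega v$. For each generator $g:x\to t$,
\[ \nu_t\cdot\Phi(\beta_t\cdot z(g))=\omega_t\cdot\Phi z(g)=y(g)\cdot\omega_x
=y(g)\cdot\nu_x\cdot\Phi\beta_x=\nu_t\cdot\Phi(\bar r(g)\cdot\beta_x). \]
Hence $\beta_t\cdot z(g)=\bar r(g)\cdot\beta_x$, and $\beta$ is a morphism
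$z\to\bar r$. This proves that $(\bar r,\nu)$ is universal. It restricts to $(r,\nu)$.

\item Any pair $(z,\omega)$ has a comparison morphism to $(\bar r,\nu)$. If the
restriction of $(z,\omega)$ is universal, the restriction of the comparison is
invertible. So is the comparison itself, because $v$ is the identity on objects.
\end{itemize}

\noindent\emph{(d)$\Rightarrow$(a), for $V=\coprod_ih_{d_i}$ with basic elements in $T$.}
Absolute limits satisfy the hypotheses of Definition~\ref{creation}. Hence $q$ is
pointwise essentially surjective, by Lemma~\ref{eso}.

Let $V\xrightarrow{v}P\xrightarrow{\pi}W$ be the canonical factorization, and let
$\Lambda$ be the poset $1\to0\leftarrow2$. We define $\A(d)$ by adding to the disjoint
union of the categories $P(d)$ and $W(d)\times\Lambda$ the hom-sets
\[ \A(d)\big(x,(w,i)\big)=W(d)(\pi x,w). \]
There are no arrows in the other direction. The composite of $e:x'\to x$,
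$k:\pi x\to w$ and $(u,i\to i'):(w,i)\to(w',i')$ is $u\cdot k\cdot\pi e$. Since $\pi$ is
$2$-natural, $\A$ is a $2$-functor containing $P$ and $W\times\Lambda$. The inclusion of
the latter gives a diagram $J:\Lambda\to\{W,\A\}$.

The poset $\Lambda$ is connected, and none of its objects maps to both $1$ and $2$. So a
cone over $(w,-):\Lambda\to\A(d)$ is exactly an object $x$ of $P(d)$ with an arrow
$\pi x\to w$. Consequently, a cone over $J$ is a pseudonatural $s:W\to P$ with a
modification $\varepsilon:\pi s\to\id_W$. Likewise, a cone over $UJ$ is a pseudonatural
$r:V\to P$ with a modification $\pi r\to q$.

Consider the cone $(v,\id)$ over $UJ$. For its image by $p_t$, the maps
\eqref{comparison} are
\[ P(d)(x,t)\to W(d)(\pi x,qt) \]
at the objects $x$ of $P(d)$, and $\emptyset\to\emptyset$ at the other objects. By
Lemma~\ref{adaptedlemma}(1), this image is a limit for $t\in T$ and is monic for
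$t\in M$. The basic elements lie in $T$, so $(v,\id)$ is a limit cone in
$\{V,\A\}\simeq\prod_i\A(d_i)$.

By (d), there is a cone $(s,\varepsilon)$ over $J$ whose image by $U$ is a limit. We
thus have an invertible modification $\kappa:sq\to v$ with $\pi\kappa=\varepsilon q$.
Then $\varepsilon$ is invertible on the image of $q$, and so everywhere, by essential
surjectivity. This gives $\pi_ds_d\cong\id$ for each $d$.

It remains to see that the isomorphisms $\kappa_x:s_d\pi_dx\to x$ are natural in
$x\in P(d)$. They are natural for the arrows coming from $V(d)$. Let $g_\theta:x\to t$
be a generator in $P(c)$. Naturality of $\varepsilon$ gives
\[ \pi(\kappa_t\cdot s_c\theta)=\varepsilon_{qt}\cdot\pi s_c\theta
=\theta\cdot\varepsilon_{qx}=\pi(g_\theta\cdot\kappa_x). \]
As $t\in T$ and $\pi$ is adapted, $\kappa_t\cdot s_c\theta=g_\theta\cdot\kappa_x$. Now let
$f:c\to d$, and let $s_f:s_dW(f)\cong P(f)s_c$ be the constraint of $s$. Since $\kappa$
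is a modification, $\kappa_{V(f)x}=P(f)(\kappa_x)\cdot(s_f)_{qx}$, and likewise for $t$.
Therefore
\begin{align*}
\kappa_{V(f)t}\cdot s_dW(f)(\theta)
&=P(f)(\kappa_t\cdot s_c\theta)\cdot(s_f)_{qx}\\
&=P(f)(g_\theta\cdot\kappa_x)\cdot(s_f)_{qx}
=P(f)(g_\theta)\cdot\kappa_{V(f)x}.
\end{align*}
This is naturality for $P(f)(g_\theta)$. The arrows considered generate $P(d)$, so
$s_d\pi_d\cong\id$, and $\pi_d$ is an equivalence.
\end{proof}

\begin{rem}[Left Kan extensions]\label{dual}
Reversing the $2$-cells of $\KK$ and $\DD$, and replacing the values of the weights by
their opposites, we obtain the theorem for left Kan extensions. It concerns the
\emph{domains} of the generators and relations.
\end{rem}

\subsection{The case of absolute Kan extensions}

A Kan extension is \emph{absolute} if all morphisms out of its codomain preserve it.
For these, the characterization needs no hypothesis on $V$.

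\begin{coro}\label{absolute}
The forgetful morphisms $U:\{W,\A\}\to\{V,\A\}$ create absolute right and left Kan
extensions, for all $\A$, if and only if $q$ is pointwise essentially surjective. In
this case, for $\KK=\Cat$, the functor $U$ is monadic whenever it has a left adjoint.
\end{coro}
\begin{proof}
Necessity is Lemma~\ref{eso}. Conversely, let $T=M$ be the set of all elements of $V$.
The canonical $\pi$ is fully faithful by Lemma~\ref{adaptedlemma}(1), and essentially
surjective because $q$ is. Theorem~\ref{main} and Remark~\ref{dual} give creation. The
last assertion follows from Beck's theorem, since split coequalizers are absolute.
\end{proof}

\section{Descent objects}\label{secdescent}

Let $\Delta_3$ be the subcategory of the simplex category $\Delta$ generated by the
cofaces $d^0,d^1:[0]\to[1]$ and $D^0,D^1,D^2:[1]\to[2]$, and by the codegeneracy
$s^0:[1]\to[0]$. Its objects are called $\mathsf1,\mathsf2,\mathsf3$ in \cite{LN}.

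We take $V=h_{[0]}$. Its six elements are the vertices $(n,i)$, with
$0\leq i\leq n\leq2$. The morphisms $p_t$ for $t=(1,0)$, $(1,1)$ and $(2,2)$ are, up to
isomorphism, $\A(d^1)$, $\A(d^0)$ and $\A(D^0)\A(d^0)$.

The lax descent object $\laxde(\A)$ is a bilimit of $\A:\Delta_3\to\KK$ weighted by the
inclusion $W_{\mathrm{lax}}:\Delta_3\to\Cat$ (see \cite{St76}). The descent object, in
which $\varphi$ is invertible, is a bilimit weighted by the functor $W_{\mathrm{iso}}$
that sends $[n]$ to the groupoid with exactly one arrow between any two vertices of
$[n]$. In both cases $q$ is the inclusion of the vertices, and $U$ forgets the descent
data.

\begin{theo}\label{descent}
Let $(T,M)$ be a marking of $h_{[0]}$ with $(0,0)\in T$.
\begin{enumerate}[(1)]
\item For lax descent objects, the creation property holds if and only if $(1,1)\in T$
and $(2,2)\in M$.
\item For descent objects, it holds if and only if $(1,0),(1,1)\in T$ and $M$ contains
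at least one of $(2,0),(2,1),(2,2)$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Adjoin a generator $\varphi:0\to1$ over $[1]$. Then $V[\varphi][n]$ is the free
category with one edge $i\to j$ for each $i\leq j$. The relation $s^0\varphi=\id$ makes
the loops identities, and $D^0\varphi\cdot D^2\varphi=D^1\varphi$ makes the triangle over
$[2]$ commute. This presents $W_{\mathrm{lax}}$. The generator has codomain $(1,1)$, and
the relations have codomains $(0,0)$ and $(2,2)$.

For the converse, by Theorem~\ref{main} and Lemma~\ref{adaptedlemma}(2), it suffices to
find an adapted morphism $Z\to W_{\mathrm{lax}}$ with no section whenever the condition
fails. If $(1,1)\notin T$, let $Z$ be obtained by deleting the arrow $0\to1$ over $[1]$.
It is a proper subfunctor, because $\Delta_3$ has no morphism $[2]\to[1]$, and
\eqref{adapted} is bijective for $t\neq(1,1)$.

If $(2,2)\notin M$, let $Z[n]$ be the free category with one edge $i\to j$ for each
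$i<j$. Monotone maps send collapsed edges to identities. Then \eqref{adapted} is
bijective for $t\neq(2,2)$. By naturality with respect to the $D^k$, a section would
send each arrow $i<j$ of $[2]$ to the corresponding edge. This is not a functor.

(2) Adjoin $\varphi:0\to1$ and $\varphi':1\to0$ over $[1]$. Impose that they are
mutually inverse, that $s^0\varphi=\id$, and that the loop around the triangle, based at
a vertex $(2,i)\in M$, is the identity. This presents $W_{\mathrm{iso}}$.

Conversely, if $(1,i)\notin T$, delete the nonidentity arrow into $i$ over $[1]$. If $M$
contains no vertex of $[2]$, use the free groupoids on the graphs considered in (1). In
each case we get an adapted morphism with no section, for the same reasons as before.
\end{proof}

Taking $T=M=\{(0,0),(1,1),(2,2)\}$ in (1), we recover \cite[Theorem~2.4]{LN}. Weakening
its second hypothesis to monicity, as in \cite{Fo}, gives the unique smallest marking
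that works.

\begin{rem}[Effective descent morphisms]
The hypothesis in degree $2$ cannot be omitted even for effective descent morphisms of
an indexed category. For a finite set $I$, let $\FF(I)$ be the fundamental groupoid of
the complete graph on $I$, with $I$ as its set of objects. This is an indexed category
over $\mathsf{FinSet}^\op$. Let $p:e\to b$ be the opposite of $\emptyset\to\{0\}$. The
kernel pair of $p$ gives the diagram of free groupoids used in the proof above.

The only object of $\FF(e)$ has no descent datum, since the triangle does not commute.
As $\FF(b)$ is empty, $p$ is of effective descent. The terminal object of $\FF(e)$ is
preserved by both functors $\FF(e)\to\FF(e\times_be)$, but $\FF(p)$ does not create it.
\end{rem}

One might hope for an equally simple list for every finite weight. The main theorem
rules this out.

\begin{coro}\label{undecidable}
No algorithm decides the creation property for finite data $(\DD,q,T,M)$, even when $\DD$
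is a poset, $W$ is the terminal weight, $V$ is free and $T=M$.
\end{coro}
\begin{proof}
Let $K$ be a finite connected simplicial complex. Let $\DD$ be its poset of nonempty
simplices, with a new top element $\top$. Let $V$ be the coproduct of the $h_{\{i\}}$
over the vertices $i$, so that $V(\sigma)=\sigma$ and $V(\top)$ is the set of all
vertices. Let $T=M$ consist of the elements that are not over $\top$.

The canonical factorization has a generator $x\to t$ for each simplex $\sigma$ and all
$x,t\in\sigma$. Its relations identify any two parallel paths lying in one simplex.
Thus $P(\sigma)$ is equivalent to the terminal category, and $P(\top)$ is the edge-path
groupoid of $K$. By Theorem~\ref{main}, the creation property holds if and only if $K$ is
simply connected. This is undecidable: a finite group presentation effectively yields a
complex with that fundamental group, and the triviality of finitely presented groups is
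undecidable by the Adian--Rabin theorem \cite{Ra}.
\end{proof}

\section{Higher forgetful morphisms}\label{sechigher}

From now on, $\DD$ and $\KK$ are $(\infty,2)$-categories, that is, $\infty$-categories
enriched in the $\infty$-category $\Cat_\infty$ of $(\infty,1)$-categories. Weights are
enriched functors $\DD\to\Cat_\infty$, with $\DD$ small. We write $\{W,X\}$ for the
$\infty$-category of enriched transformations, and we define $\{W,\A\}$, $U$, $p_t$ and
free weights as in Section~\ref{secweights}. All limits, colimits, fibres and lifting
problems are meant in the homotopy invariant sense. We use the following standard facts.

\begin{enumerate}[(F1)]
\item Weights form a presentable $\infty$-category, tensored and cotensored over
$\Cat_\infty$. Equivalences, limits, colimits, tensors and cotensors are pointwise, and
$\{h_d,X\}\simeq X(d)$. Replete full subcategories of the $X(d)$ that are stable under
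the morphisms of $\DD$ form a subfunctor. See \cite{Hi,He}.
\item For a functor $\pi:P\to W$ of $\infty$-categories, the projection of
$(P\times[1])\sqcup_{P\times\{1\}}W$ to $[1]$ is the cocartesian fibration classified by
$\pi$ \cite{GHN}.
\item A diagram of shape $\II$ in an $\infty$-category has a limit if and only if it
extends to $\II^+$, and the limit is then the value at $a$ \cite[Section~4.4.5]{HTT}.
\item Let $k\geq-2$. A map of spaces is \emph{$k$-truncated} if its fibres are
$k$-truncated. This holds if and only if, for all $j\geq k+1$, every lifting problem of
$S^j\to\ast$ against it has a solution, where $S^{-1}=\emptyset$. The spaces of solutions
are then contractible. Such maps are stable under pullbacks and retracts, and they induce
$k$-truncated maps on path spaces.
\end{enumerate}

We regard every map as $\infty$-truncated. A pair $(r,\nu:\Phi r\to y)$ is
\emph{$k$-truncated} if all the maps $\Map(x,r)\to\Map(\Phi x,y)$ are $k$-truncated. The
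cases $k=-2$ and $k=-1$ give the universal pairs and the monic pairs. Right Kan extensions
and their creation are then defined as before. When $\Ran_HJ$ exists, a pair $(R,\nu)$ is
$k$-truncated exactly when the comparison $R\Rightarrow\Ran_HJ$ is a $k$-truncated
morphism.

\begin{defi}[Gauge]\label{gauge}
A \emph{gauge} on $V$ assigns to each element $t$ of $V$, taken up to equivalence, a value
$\ell(t)\in\{-2,-1,0,\dots,\infty\}$. The pair $(q,\ell)$ has the \emph{creation property}
if the following holds for all $\A:\DD\to\KK$ for which the two weighted limits exist, and
for all $J$ and $H$.
\begin{quote}
If $\Ran_H(UJ)$ exists and each $p_t$ sends it to an $\ell(t)$-truncated pair, then $U$
creates it.
\end{quote}
\end{defi}

For a space $K$, let $\Sigma K$ be the $\infty$-category with two objects $0$ and $1$, with
$\Map(0,1)=K$, and with no other nonidentity morphisms. A functor $\Sigma K\to X$ amounts
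to two objects $x_0,x_1$ and a map $K\to\Map(x_0,x_1)$. For $m\geq1$, an \emph{$m$-cell} is
a morphism of weights
\[ h_d\times\Sigma S^{m-2}\to h_d\times\Sigma\ast=h_d\times[1]. \]
When it is attached to a weight $Z$, its \emph{codomain} is the image of $(\id_d,1)$ in
$Z(d)$. Attaching a $1$-cell adjoins an arrow, and attaching a $2$-cell adjoins a homotopy
between two parallel arrows.

\begin{defi}\label{cellular}
Let $\ell$ be a gauge on $V$.
\begin{itemize}[label=--]
\item The morphism $q$ is \emph{$\ell$-cellular} if it is the composite of a sequence
$V=W_0\to W_1\to\cdots$ of pushouts of coproducts of cells, in which the codomain of each
$m$-cell is equivalent to the image of an element $t$ of $V$ with $\ell(t)\leq m-3$.
\item A morphism $\rho:X\to Y$ under $V$ is \emph{$\ell$-adapted} if
$\Map(x,t)\to\Map(\rho x,\rho t)$ is $\ell(t)$-truncated for every element $(d,t)$ of $V$
and every object $x$ of $X(d)$.
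\item The morphism $q$ is \emph{$\ell$-connected} if every $\ell$-adapted $\rho:X\to Y$
induces an equivalence $\Map_{V/}(W,X)\to\Map_{V/}(W,Y)$.
\end{itemize}
\end{defi}

\begin{lem}\label{factor}
\begin{enumerate}[(1)]
\item Every $\ell$-cellular morphism is $\ell$-connected and pointwise essentially
surjective.
\item Every $q$ factors as $V\xrightarrow{v}P\xrightarrow{\pi}W$, with $v$ $\ell$-cellular
and $\pi$ $\ell$-adapted.
\item If this $\pi$ has a section under $V$, then it is an equivalence. In particular,
every $\ell$-connected morphism is $\ell$-cellular.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the Yoneda lemma, extending a lift along $\rho$ over an $m$-cell with codomain $t$
is a lifting problem of $S^{m-2}\to\ast$ against a map $\Map(x,t)\to\Map(\rho x,\rho t)$.
Since $m-2\geq\ell(t)+1$, its space of solutions is contractible by (F4). By induction,
$\Map_{V/}(W_i,X)\simeq\Map_{V/}(W_i,Y)$ for all $i$, and we pass to the limit. Cells are
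pointwise essentially surjective, and this property is stable under coproducts, pushouts
and sequential composites.

(2) We use Quillen's small object argument. Put $P_0=V$. Given $P_i\to W$, consider the
lifting problems of $S^{m-2}\to\ast$ against
$\Map_{P_i(d)}(x,t)\to\Map_{W(d)}(x,t)$, for all elements $(d,t)$ of $V$, all objects $x$ of
$P_i(d)$ and all integers $m\geq\ell(t)+3$. Attach one $m$-cell for each equivalence class
of such problems, obtaining $P_{i+1}\to W$. Let $P$ be the colimit. Each object of $P(d)$
comes from a finite stage, and the mapping spaces of $P(d)$ are the colimits of those of
the stages. As spheres are compact, each such problem for $P$ comes from some $P_i$, and it
is solved in $P_{i+1}$. By (F4), $\pi$ is $\ell$-adapted.

(3) Let $s$ be a section. Then $\pi s\pi\simeq\pi$ in $\Map_{V/}(P,W)$. Since $v$ is
$\ell$-connected, $s\pi\simeq\id_P$. If $q$ is $\ell$-connected, a section exists by
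definition.
\end{proof}

\begin{theo}[Higher Main Theorem]\label{highermain}
Let $\ell$ be a gauge on $V$, and consider the following conditions.
\begin{enumerate}[(a)]
\item The morphism $q$ is $\ell$-cellular or, equivalently, $\ell$-connected.
\item The pair $(q,\ell)$ has the creation property.
\item The statement in Definition~\ref{gauge} holds for $\KK=\Cat_\infty$, in the case of
pullbacks and in the case of limits of shape $\II$.
\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $V$ is free and $\ell=-2$ on its basic
elements, the three conditions are equivalent.
\end{theo}
\begin{proof}
The implication (b)$\Rightarrow$(c) is immediate.

\medskip\noindent\emph{(a)$\Rightarrow$(b).} The use of comma $\infty$-categories follows
\cite{RV}. Applying representables as in Theorem~\ref{main}, we are given a morphism
$\Phi:X\to Y$ of weights, an object $y$ of $\{W,Y\}$, and a universal pair
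$(r,\nu:\Phi r\to yq)$ whose component at each $t$ is $\ell(t)$-truncated.
\begin{itemize}[label=--]
\item Let $\Phi{\downarrow}Y=X\times_YY^{[1]}$, and let $\rho:\Phi{\downarrow}Y\to Y$ be
the codomain projection. The pair $(r,\nu)$ is a morphism $V\to\Phi{\downarrow}Y$ over
$yq$. The space of maps from an object $(x,\Phi x\to y')$ to the image of $t$ is
\[ \Map(x,r(t))\times_{\Map(\Phi x,\,y(qt))}\Map(y',y(qt)). \]
Its projection to the second factor is a pullback of an $\ell(t)$-truncated map, so $\rho$
is $\ell$-adapted. Hence $y$ lifts along $\rho$ under $V$. The lift is a pair
$(\bar r,\bar\nu:\Phi\bar r\to y)$ that restricts to $(r,\nu)$.

\item To prove that this pair is universal, let $z\in\{W,X\}$ and consider the square
\begin{equation}\label{square}
\begin{array}{ccc}
\Map(z,\bar r)&\longrightarrow&\Map(\Phi z,y)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Map(zq,r)&\longrightarrow&\Map(\Phi zq,yq).
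\end{array}
\end{equation}
The bottom map is an equivalence, so it suffices to show that the square is cartesian.

Form $F=W\times_{X\times X}X^{[1]}$ using $(z,\bar r)$, and
$F'=W\times_{Y\times Y}Y^{[1]}$ using $(\Phi z,y)$. Applying $\Phi$ and composing with
$\bar\nu$ gives $\chi:F\to F'$ over $W$. The top row of \eqref{square} is the map induced by
$\chi$ on the spaces of sections over $W$. The bottom row is the map induced on the spaces
of lifts of $q$.

An object of $F(d)$ is a pair $(w,\beta:z(w)\to\bar r(w))$. The fibre of
$\Map((w,\beta),(w',\beta'))$ over $u:w\to w'$ is the space of paths from
$\beta'\cdot z(u)$ to $\bar r(u)\cdot\beta$ in $\Map(z(w),\bar r(w'))$. There is a similar
description for $F'$. Up to the naturality path of $\bar\nu$ at $u$, the map that $\chi$
induces on these fibres is the one induced on path spaces by
\[ \Map(z(w),\bar r(w'))\to\Map(\Phi z(w),y(w')). \]
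For $w'=qt$, it is therefore $\ell(t)$-truncated.

Thus, for every lift $V\to F$ of $q$, the morphism $\chi$ is $\ell$-adapted, and
$\Map_{V/}(W,F)\to\Map_{V/}(W,F')$ is an equivalence. Taking fibres over
$\id_W\in\Map_{V/}(W,W)$, we find that \eqref{square} induces an equivalence on the
vertical fibres at every point of $\Map(zq,r)$. So it is cartesian.

\item A morphism of $\{W,X\}$ is invertible if its components are, and $q$ is pointwise
essentially surjective. Hence restriction along $q$ is conservative. It therefore reflects
universality, as in the proof of Theorem~\ref{main}.
\end{itemize}

\noindent\emph{(c)$\Rightarrow$(a), for $V=\coprod_ih_{d_i}$ with $\ell=-2$ on the basic
elements.} The proof of Lemma~\ref{eso} uses only the formation of a full subfunctor and
the description of limits of shape $\II$. By (F1) and (F3), it applies unchanged, and so $q$
is pointwise essentially surjective.

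Take the factorization $q=\pi v$ of Lemma~\ref{factor}(2), and let
$\Cyl=(P\times[1])\sqcup_{P\times\{1\}}W$. This weight has a projection to the constant
weight $[1]$ and a retraction onto $W$. By (F2), the fibres of the projection are $P$ and
$W$, and the retraction induces equivalences
$\Map_{\Cyl(d)}(x,w)\simeq\Map_{W(d)}(\pi x,w)$. Put
\[ \A=\Cyl\times_{[1]}\Lambda^\triangleleft, \]
where $\Lambda^\triangleleft$ is $\Lambda$ with a new initial object, which is sent to $0$,
while $\Lambda$ is sent to $1$. Then $\A$ contains $P$ and $W\times\Lambda$, and the
inclusion of the latter defines $J:\Lambda\to\{W,\A\}$.

Let $C=\A^{\Lambda^\triangleleft}\times_{\A^\Lambda}W$ be the weight of cones over the
diagrams $(w,-)$. The cones over $J$ are the sections of $C\to W$, and the cones over $UJ$
are the lifts of $q$ to $C$. No object of $\Lambda$ maps to both $1$ and $2$, so a cone over
$(w,-)$ lies over the identity of $\Lambda^\triangleleft$. It is thus a cone in $\Cyl(d)$,
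with vertex in $P(d)$, over the constant diagram at $w$. Since $\Lambda$ is weakly
contractible, we obtain equivalences over $W$
\[ C\xleftarrow{\ \simeq\ }P\times_{\Cyl}\Cyl^{[1]}\times_{\Cyl}W
\xrightarrow{\ \simeq\ }\pi{\downarrow}W . \]

In particular, $(v,\id):V\to\pi{\downarrow}W$ is a cone over $UJ$. For its image by $p_t$,
the maps to the spaces of cones are $\Map(x,t)\to\Map(\pi x,qt)$ at the objects $x$ of
$P(d)$, and $\emptyset\to\emptyset$ at the other objects. They are $\ell(t)$-truncated. By
the hypothesis on the basic elements, $(v,\id)$ is a limit cone in $\prod_i\A(d_i)$.

By (c), this cone is the restriction of a cone over $J$. In other words,
$\pi{\downarrow}W\to W$ has a section $(s,\varepsilon:\pi s\to\id_W)$ under $V$. The
components of $\varepsilon$ are invertible on the image of $q$, and hence everywhere. So the
section lands in the full subfunctor of $\pi{\downarrow}W$ spanned by the invertible arrows.
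This subfunctor is equivalent to $P$, under $V$ and over $W$. By Lemma~\ref{factor}(3),
$\pi$ is an equivalence, and $q$ is $\ell$-cellular.
\end{proof}

\begin{rem}[Absolute Kan extensions]
For the constant gauge $-2$, the morphism $\pi$ of Lemma~\ref{factor}(2) is fully faithful,
because $v$ is essentially surjective. So the cellular morphisms are exactly the pointwise
essentially surjective ones. Together with the higher form of Lemma~\ref{eso} and with
duality, this extends the first assertion of Corollary~\ref{absolute} to
$(\infty,2)$-categories.
\end{rem}

\section{Higher descent data}\label{sechigherdescent}

Let $\DD=\Delta$ and $W[n]=[n]$. Let $q:V=h_{[0]}\to W$ be the inclusion of the vertices
$(N,j)$, with $0\leq j\leq N$. For a cosimplicial object $\A:\Delta\to\KK$, the \emph{lax
descent object} is $\laxde(\A)=\{W,\A\}$, and $U:\laxde(\A)\to\A[0]$ forgets the descent
data.

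We regard a simplicial set as the $\infty$-category that it presents in the Joyal model
structure. Pushouts along monomorphisms are then pushouts in $\Cat_\infty$. We need two
more facts.
\begin{enumerate}[(F1),start=5]
\item Mapping spaces are computed by the functor $\mathfrak C$ of
\cite[Section~1.1.5 and Theorem~2.2.5.1]{HTT}. For a subcomplex of $\Delta^N$, the space
$\Map(i,j)$ depends only on the simplices with vertices between $i$ and $j$. The simplicial
categories $\mathfrak C[\partial\Delta^n]\subset\mathfrak C[\Delta^n]$ differ only in
$\Map(0,n)$, where the inclusion is that of the boundary of an $(n-1)$-cube. Hence, for
$n\geq1$, the functor $\partial\Delta^n\to\Delta^n$ is a pushout of
$\Sigma S^{n-2}\to[1]$, attached with codomain $n$.
\item For $k\geq-1$, the $\infty$-categories with $k$-truncated mapping spaces are
reflective in $\Cat_\infty$. The unit is essentially surjective, and it is the
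$k$-truncation on mapping spaces \cite[Section~2.3.4]{HTT}.
\end{enumerate}

Let $W_n$ be the weight $[N]\mapsto\mathrm{sk}_n\Delta^N$. Then $W_0=V$, and $W$ is the
colimit of the $W_n$. Define gauges $\ell_n$, for $0\leq n\leq\infty$, by
\[ \ell_n(k,k)=\max(k-3,-2)\quad\text{for }k\leq n, \]
with the value $\infty$ on all the other vertices. The next lemma uses the skeletal
induction familiar from the obstruction theory of cosimplicial spaces \cite{Bo}.

\begin{lem}\label{skeleta}
For each $n$, the inclusion $V\to W_n$ is $\ell_n$-connected. Consequently, $q$ is
$\ell_\infty$-connected.
\end{lem}
\begin{proof}
The case $n=0$ is trivial. Let $n\geq1$, and let $\rho:X\to Y$ be $\ell_n$-adapted. It is
then also $\ell_{n-1}$-adapted. Fix a morphism $W_n\to Y$ under $V$ and a lift of it to $X$
on $W_{n-1}$, also under $V$. By induction, it suffices to show that the space of extensions
of this lift to $W_n$ is contractible.

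For $I\subseteq\{1,\dots,n\}$, let $h_I\subseteq h_{[n]}$ consist of the maps $f$ with
$f(i-1)=f(i)$ for all $i\in I$. This functor is representable, generated by a surjection
$[n]\to[n-|I|]$. The subfunctor $\partial h$ of noninjective maps is the union of the
$h_{\{i\}}$, and the intersections of these are the $h_I$ with $I\neq\emptyset$. So
$\partial h$ is the homotopy colimit of the $h_I$ with $I\neq\emptyset$. Attaching the
nondegenerate $n$-simplices exhibits $W_{n-1}\to W_n$ as a pushout of
\[ (h_{[n]}\times\partial\Delta^n)\cup(\partial h\times\Delta^n)\to h_{[n]}\times\Delta^n. \]

Let $L_I$ be the space of solutions of the induced lifting problem of
$h_I\times\partial\Delta^n\to h_I\times\Delta^n$ against $\rho$. Our space of extensions is
a fibre of
\[ L_\emptyset\to\lim_{I\neq\emptyset}L_I . \]
By (F5), $L_I$ is the space of extensions over a single $n$-cell. Surjections preserve last
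vertices, so the codomain of this cell is $(k,k)$, with $k=n-|I|$. Since
$\ell_n(k,k)\leq n-3$, every $L_I$ is contractible by (F4). Hence so is the fibre.

An $\ell_\infty$-adapted morphism is $\ell_n$-adapted for all $n$. The last claim follows by
passing to the limit.
\end{proof}

\begin{theo}\label{classification}
Let $\ell$ be a gauge on $h_{[0]}$ with $\ell(0,0)=-2$. Then $(q,\ell)$ has the creation
property if and only if, for every $n\geq1$, there is a vertex $(N,j)$ with $j\geq n$ and
$\ell(N,j)\leq n-3$.
\end{theo}
\begin{proof}
By Theorem~\ref{highermain}, we have to decide when $q$ is $\ell$-connected.

Assume the condition, and let $\rho:X\to Y$ be $\ell$-adapted. Given $n\geq1$, choose
$(N,j)$ as in the statement. Define $\iota:[n]\to[N]$ by $\iota(i)=i$ for $i<n$ and
$\iota(n)=j$. It has the retraction $i\mapsto\min(i,n)$, which sends $j$ to $n$. Hence, for
each object $x$ of $X[n]$, the map that $\rho$ induces on $\Map(x,(n,n))$ is a retract of the
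one it induces on $\Map(X(\iota)x,(N,j))$. It is therefore $(n-3)$-truncated. So $\rho$ is
$\ell_\infty$-adapted, and Lemma~\ref{skeleta} shows that $q$ is $\ell$-connected.

Conversely, suppose that, for some $n\geq1$, we have $\ell(N,j)\geq n-2$ whenever $j\geq n$.
Let $\eta:W_{n-1}\to Z$ be the pointwise reflection of (F6), with $k=n-2$. The values of $W$
are posets, so the inclusion $W_{n-1}\to W$ factors as $\rho\eta$, with $\rho:Z\to W$.

If $j<n$, the face of $\Delta^N$ on the vertices $0,\dots,j$ lies in the $(n-1)$-skeleton.
By (F5), $\rho$ is then an equivalence on the spaces of maps into $(N,j)$. If $j\geq n$, the
induced maps are between $(n-2)$-truncated spaces, and so they are $(n-2)$-truncated. Thus
$\rho$ is both $\ell$-adapted and $\ell_{n-1}$-adapted.

If $q$ were $\ell$-connected, $\rho$ would have a section $s$ under $V$. The morphisms
$s|_{W_{n-1}}$ and $\eta$ would be two lifts of the inclusion under $V$, and so they would be
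equivalent, by Lemma~\ref{skeleta}. In degree $n$, the functor
$\eta:\partial\Delta^n\to Z[n]$ would then factor through $[n]$. Looking at $\Map(0,n)$, the
truncation $S^{n-2}\to\tau_{\leq n-2}S^{n-2}$ would factor through a point. For $n=1$ this is
impossible because the target is empty. For $n\geq2$ it is impossible because the map is a
bijection on $\pi_{n-2}$, which is nontrivial.
\end{proof}

We conclude with the resulting form of the creation theorem for descent data. Let
$\lambda_n:[0]\to[n]$ be the last vertex, so that $\lambda_1=d^0$ and $\lambda_2=D^0d^0$.

\begin{coro}[Creation theorem for higher descent data]\label{higherdescent}
Let $\A$ be a cosimplicial object of an $(\infty,2)$-category such that $\laxde(\A)$ exists.
Let $J:\oS\to\laxde(\A)$ and $H:\oS\to\oB$ be morphisms such that $\Ran_H(UJ)$ exists.
\begin{enumerate}[(1)]
\item If $\A(\lambda_n)$ sends $\Ran_H(UJ)$ to an $(n-3)$-truncated pair for every $n\geq1$,
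then $U$ creates $\Ran_H(UJ)$.
\item If $n-3$ is replaced by $n-2$ for any single $n$, statement (1) becomes false, already
for limits in $\infty$-categories.
\item The hypotheses given by any gauge with the creation property imply those of (1).
\end{enumerate}
\end{coro}
\begin{proof}
Statement (1) is Theorem~\ref{classification} for $\ell_\infty$. The gauge in (2) violates
the condition of that theorem at $n$, and Theorem~\ref{highermain} gives a counterexample in
$\Cat_\infty$.

For (3), we may assume that $\ell(0,0)=-2$, since $p_{(0,0)}$ is the identity. Given $n$,
take $(N,j)$ and $\iota$ as in the proof of Theorem~\ref{classification}. Then
$\A(\iota)\A(\lambda_n)$ sends the Kan extension to an $(n-3)$-truncated pair. As
$\A(\iota)$ has a retraction, the maps \eqref{comparison} for the image by $\A(\lambda_n)$
are retracts of maps \eqref{comparison} for that pair.
\end{proof}

\begin{rem}
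If $\KK$ is a $2$-category, every pair is $0$-truncated. The hypotheses of
Corollary~\ref{higherdescent} are then automatic for $n\geq3$, and those for $n=1,2$ are the
ones of Theorem~\ref{descent}(1). For $(\infty,2)$-categories, Theorem~\ref{classification}
shows that no finite list of preservation hypotheses is sufficient. In particular, the two
hypotheses of \cite[Theorem~2.4]{LN} do not suffice there.
\end{rem}

\end{document}
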